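\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cq}{{\mathcal Q}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\Tria}{\operatorname{Tria}}
\newcommand{\cone}{\operatorname{Cone}}

\title{On triangulated TTF triples and tensor algebras}
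\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Motivation}

J.~P.~Jans \cite{Jans} showed that the middle class of a torsion torsionfree (TTF) triple on the category of modules over a ring $A$ is the category of modules over a quotient of $A$. In his thesis \cite{Nicolas}, P.~Nicol\'as obtained a counterpart for derived categories, published jointly with M.~Saor\'{\i}n \cite{NS}. Quotients are replaced by \emph{homological epimorphisms}, that is, dg functors $F:\ca\ra\cb$ whose restriction functor $F^*:\cd\cb\ra\cd\ca$ is fully faithful. The main theorem is the following \cite[section 5.3]{Nicolas}:

\begin{thm}
If $(\cx,\cy,\cz)$ is a triangulated TTF triple on the derived category of a small $k$-flat dg category $\ca$, then $\cy$ is the essential image of $F^*$ for some homological epimorphism $F:\ca\ra\cb$ which is bijective on objects.
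\end{thm}

It leads to the parametrization of smashing subcategories and recollements in \cite[section 5.4]{Nicolas}. We give a new proof of the theorem and of this parametrization. The other topics of the thesis are not considered here.

The difficulty is to produce an actual dg functor with source $\ca$. The proof in \cite{Nicolas,NS} (see \cite[Lemma 2.14]{BP} for dg algebras) forms the endomorphism dg category $\cc$ of $\ch$-injective models for the localizations of the representable modules. It then takes a second $\ch$-injective resolution, over $\cc^{op}\otimes_k\ca$, and a second endomorphism category. The result is identified by means of a chain of quasi-isomorphisms, a criterion for homological epimorphisms and compact generation. In the approach of W.~G.~Dwyer \cite{Dwyer}, K.~Br\"uning and B.~Huber \cite{BH}, and C.~Braun, J.~Chuang and A.~Lazarev \cite{BCL}, one endomorphism algebra is enough. However, it receives only a morphism in the homotopy category of algebras, and model category theory is needed to make that morphism strict. This suggests:
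\medskip

\noindent\emph{Question:} Can $\cb$ be built directly as an extension of $\ca$, so that there is nothing to rectify?
\medskip

It can. Countably many mapping cones give a bimodule $L$ containing $\ca$, and we take
\[
\cb=T_{\ca}(L)/(1_L-1).
\]
Every $\cb$-module $M$ is then a retract of $M\otimes_\ca L$, and $\cb/\ca$ is filtered by the tensor powers of $L/\ca$. The theorem follows from these two observations. The proof needs only semi-free resolutions and tensor products. It uses no $\ch$-injective resolution, endomorphism category, derived category of bimodules, representability theorem or model structure. It also shows that $\cb$ can be taken to be $k$-flat.

The two constructions are adapted from known ones. Killing maps by iterated cones goes back to A.~K.~Bousfield \cite{Bousfield} (see also \cite[section 5]{Keller}, \cite{Neeman} and, for ring spectra, \cite[VIII.2]{EKMM}). The formula for $\cb$ is the reduced product of I.~M.~James \cite{James}, formed in bimodules. It is a twisted tensor algebra in the sense of R.~Anno and T.~Logvinenko \cite{AL}. V.~Drinfeld's dg quotient \cite{Drinfeld} has this form and is studied through the same filtration. M.~Hogancamp \cite{Hogancamp} uses such complexes to obtain idempotent algebras from counital objects, and the principle that idempotent objects are algebras is in \cite[4.8.2]{Lurie}. What we have not found in the literature is the use of these constructions to prove the theorem above.

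\subsection{Outline of the paper}

In section \ref{prelim} we list the standard facts to be used. The proof of the theorem occupies sections \ref{bimodules} and \ref{epis}. In section \ref{param} we deduce the parametrization. In section \ref{example} we show that the theorem is false without the flatness hypothesis.

\subsection{Notation}

Throughout, $k$ is a commutative ring and $\ca$ is a small dg category over $k$. It is \emph{$k$-flat} if $V\otimes_k\ca(a,b)$ is acyclic for all objects $a,b$ and all acyclic complexes $V$ of $k$-modules. Modules are right dg modules, their morphisms are closed of degree $0$, and $a^\wedge=\ca(?,a)$. The word `graded' means that differentials are ignored.

Subcategories of triangulated categories are strictly full. A triangulated subcategory is \emph{localizing} if it is closed under small coproducts, and $\Tria(P)$ is the least one containing $P$. We write $\cq^\bot$ and $^\bot\cq$ for the orthogonals to all the shifts of objects of $\cq$. All our t-structures are stable: they are pairs $(\cx,\cy)$ of triangulated subcategories with $\cy\subseteq\cx^\bot$ such that each object $M$ lies in a triangle $X\ra M\ra Y\ra X[1]$ with $X\in\cx$ and $Y\in\cy$. Then $\cy=\cx^\bot$ and $\cx={}^\bot\cy$. If $\cy$ is localizing, $\cx$ is called \emph{smashing}. A \emph{triangulated TTF triple} $(\cx,\cy,\cz)$ consists of two t-structures $(\cx,\cy)$ and $(\cy,\cz)$. Its first class is smashing, because $\cy={}^\bot\cz$.

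\section{Preliminary results}\label{prelim}

Direct sums of modules are coproducts in $\cd\ca$, and short exact sequences give triangles. If $M$ is the union of submodules $M^0\subseteq M^1\subseteq\cdots$, the inclusions define a map $\sigma$ and an exact sequence
\begin{equation}\label{milnor}
0\ra\bigoplus_{n\geq0}M^n\arr{\id-\sigma}\bigoplus_{n\geq0}M^n\ra M\ra0.
\end{equation}
When $M^0=0$, we say that $M$ is \emph{filtered} by the modules $M^{n+1}/M^n$. By \eqref{milnor}, a localizing subcategory which contains these quotients contains $M$. In particular, $M$ is acyclic if they are.

A module is \emph{semi-free} if it is filtered by direct sums of shifts of modules $a^\wedge$. Such a filtration is graded split, and graded split filtrations are preserved by tensor products. We use two facts from the foundations of the theory \cite[sections 3, 4 and 6]{Keller}:
\begin{enumerate}[1)]
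\item Every module receives a quasi-isomorphism from a semi-free one. Morphisms in $\cd\ca$ starting at a semi-free module are homotopy classes of morphisms of modules.
\item For a dg functor $F:\ca\ra\cb$, the functor $F^*$ has a left adjoint, whose unit at a semi-free module $N$ is the canonical map $\eta_N:N\ra N\otimes_\ca\cb$. It also has a right adjoint, which is needed only in section \ref{param}.
\end{enumerate}

We view an $\ca$-$\ca$-bimodule $W$ as a family of modules $W_a=W(?,a)=a^\wedge\otimes_\ca W$ on which $\ca$ acts from the left. The \emph{free bimodule} $\ca\otimes P$ on a family of modules $P=(P_a)_{a\in\ca}$ is given by
\[
(\ca\otimes P)_b=\bigoplus_a\ca(a,b)\otimes_kP_a.
\]
Any family of morphisms $u_a:P_a\ra W_a$ extends to a morphism of bimodules $\ca\otimes P\ra W$, $f\otimes x\mapsto f\,u_a(x)$. For every module $N$ we have
\begin{equation}\label{free}
N\otimes_\ca(\ca\otimes P)=\bigoplus_aN(a)\otimes_kP_a.
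\end{equation}

\section{From smashing subcategories to bimodules}\label{bimodules}

Flatness enters the construction through the following lemma.

\begin{lemma}\label{flat}
Let $\ca$ be $k$-flat, $P$ a semi-free module and $V$ a complex of $k$-modules. Then:
\begin{enumerate}[1)]
\item $V\otimes_kP$ is acyclic if $V$ is.
\item $V\otimes_kP$ belongs to $\Tria(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The module $V\otimes_kP$ is filtered by sums of shifts of the acyclic modules $V\otimes_ka^\wedge$.

2) By 1), the functor $?\otimes_kP$ preserves quasi-isomorphisms, so we may assume that $V$ is semi-free over $k$. Then $V\otimes_kP$ is filtered by sums of shifts of $P$.
\end{proof}

\begin{proposition}\label{L}
Let $\ca$ be $k$-flat, $\cx$ a smashing subcategory of $\cd\ca$ and $\cy=\cx^\bot$. There is a graded split inclusion of bimodules $\iota:\ca\ra L$ such that, for every module $N$:
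\begin{enumerate}[1)]
\item $N\otimes_\ca(L/\ca)$ belongs to $\cx$, and it is acyclic if $N$ is.
\item $N\otimes_\ca L$ belongs to $\cy$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $L^0=\ca$. Given the bimodule $L^n$, choose for each object $a$ a triangle
\[
P^n_a\arr{u^n_a}L^n_a\ra Y^n_a\ra P^n_a[1]
\]
with $P^n_a\in\cx$ semi-free, $u^n_a$ a morphism of modules and $Y^n_a\in\cy$. Define
\[
L^{n+1}=\cone(\ca\otimes P^n\ra L^n),\qquad L=\bigcup_{n\geq0}L^n.
\]
All the inclusions split as maps of graded bimodules. In particular, there is an exact sequence
\begin{equation}\label{ses}
0\ra N\ra N\otimes_\ca L\ra N\otimes_\ca(L/\ca)\ra0.
\end{equation}

1) By \eqref{free}, the module $N\otimes_\ca(L/\ca)$ is filtered by the modules $\bigoplus_aN(a)\otimes_kP^n_a[1]$. Apply Lemma \ref{flat}.

2) Consider first $N=a^\wedge$, so that $N\otimes_\ca L=L_a$. The composition of $u^n_a$ with the inclusion $L^n_a\ra L^{n+1}_a$ is null-homotopic, so this inclusion factors through $Y^n_a$ in $\cd\ca$. Hence, in the sequence \eqref{milnor} for $L_a$, the map $\sigma$ factors through $\bigoplus_nY^n_a$, which is in $\cy$ because $\cx$ is smashing. Thus $(\cd\ca)(X,\id-\sigma)$ is the identity for all $X\in\cx$, and $L_a\in\cx^\bot=\cy$.

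By 1) and \eqref{ses}, the functor $?\otimes_\ca L$ preserves acyclic modules, and so it preserves quasi-isomorphisms. We may therefore assume that $N$ is semi-free. Then $N\otimes_\ca L$ is filtered by sums of shifts of the modules $L_a$, and it belongs to $\cy$.
\end{proof}

\section{From bimodules to homological epimorphisms}\label{epis}

Let $\iota:\ca\ra L$ be a graded split inclusion of bimodules. The tensor algebra
\[
T_\ca(L)=\ca\oplus L\oplus(L\otimes_\ca L)\oplus\cdots
\]
is a dg category with the same objects as $\ca$. The elements $\iota(f)-f$, where $f$ is a morphism of $\ca$, generate an ideal which is stable under the differential. Let $\cb$ be the quotient by this ideal, and let $F:\ca\ra\cb$ be the canonical dg functor.

If $L=\ca\oplus W$ as a graded bimodule, the relations just identify the two copies of $\ca$. So $\cb=T_\ca(W)$ as a graded category, and the image $\cb^n$ of $L^{\otimes_\ca n}$ in $\cb$ is $\bigoplus_{i\leq n}W^{\otimes_\ca i}$. Thus $\ca=\cb^0\subseteq\cb^1\subseteq\cdots$ is a graded split chain of dg bimodules with union $\cb$, and the morphism $L^{\otimes_\ca n}\ra\cb^n$ induces an isomorphism of dg bimodules
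\begin{equation}\label{gr}
(L/\ca)^{\otimes_\ca n}\cong\cb^n/\cb^{n-1},\qquad n\geq1.
\end{equation}

The next result contains the theorem of the introduction.

\begin{theorem}\label{main}
Let $\ca$ be $k$-flat, $\cx$ a smashing subcategory of $\cd\ca$ and $L$ as in Proposition \ref{L}. Then $F:\ca\ra\cb$ is a homological epimorphism, it is the identity on objects, and the essential image of $F^*$ is $\cy=\cx^\bot$.
\end{theorem}
\begin{proof}
\emph{First step: $F^*$ takes values in $\cy$.} For a $\cb$-module $M$, the inclusion $\iota$ and the action of $L$ give morphisms
\[
F^*M\ra F^*M\otimes_\ca L\ra F^*M
\]
whose composition is the identity. The middle term is in $\cy$ by Proposition \ref{L}, and $\cy=\cx^\bot$ is closed under direct summands.

\emph{Second step: the unit $\eta_N$ is invertible for $N\in\cy$.} We may take $N$ semi-free. The cone of $\eta_N$ is then isomorphic to $N\otimes_\ca(\cb/\ca)$ in $\cd\ca$. By \eqref{gr}, this module is filtered by the modules
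\[
\big(N\otimes_\ca(L/\ca)^{\otimes_\ca(n-1)}\big)\otimes_\ca(L/\ca),\qquad n\geq1,
\]
which are in $\cx$ by Proposition \ref{L}. So the cone is in $\cx$. By the first step it is also in $\cy$, and hence it vanishes.

These two steps show that $\cy$ is the essential image of $F^*$. The counit $\delta$ satisfies $F^*(\delta_M)\,\eta_{F^*M}=\id$, so they also show that $F^*(\delta_M)$ is invertible for every $M$. Since $F$ is the identity on objects, $F^*$ reflects isomorphisms. Therefore $\delta$ is invertible, and $F^*$ is fully faithful.
\end{proof}

\begin{remark}
The dg category $\cb$ is again $k$-flat. Indeed, by \eqref{gr} and part 1) of Proposition \ref{L}, the functor $?\otimes_\ca\cb$ preserves acyclic modules. Apply it to $V\otimes_kb^\wedge$, with $V$ acyclic.
\end{remark}

\section{The parametrization}\label{param}

The following lemma is needed only for the last assertion of Theorem \ref{parametrization} and for section \ref{example}. It is well known, and we include a proof by the small object argument.

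\begin{lemma}\label{soa}
For each object $P$ of $\cd\ca$, the pair $({}^\bot(P^\bot),P^\bot)$ is a t-structure.
\end{lemma}
\begin{proof}
Take $P$ semi-free, and let $\kappa$ be an infinite regular cardinal greater than the total number of elements of $P$. Given a module $M$, define a chain $(M^\alpha)_{\alpha\leq\kappa}$ with $M^0=M$ and unions at limit ordinals, by letting $M^{\alpha+1}$ be the cone of the sum of all the morphisms $P[n]\ra M^\alpha$, $n\in\Z$. A morphism $P[n]\ra M^\kappa$ lands in some $M^\alpha$ with $\alpha<\kappa$, so it is null-homotopic. Hence $M^\kappa\in P^\bot$.

Put $Q^\alpha=M^\alpha/M$. It remains to see that $Q^\kappa\in{}^\bot(P^\bot)$. By the calculus of fractions, it suffices to show that each morphism of modules $g:Q^\kappa\ra Y$ with $Y\in P^\bot$ is null-homotopic. We construct compatible null-homotopies on the $Q^\alpha$, taking unions at limit ordinals. Given one on $Q^\alpha$, extend it to a graded map $h$ on $Q^{\alpha+1}$. Then $g-dh-hd$ induces a morphism on $Q^{\alpha+1}/Q^\alpha$, which is a sum of shifts of $P$. So it equals $dh'+h'd$ for some $h'$ vanishing on $Q^\alpha$, and $h+h'$ is the required extension.
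\end{proof}

A \emph{d\'ecollement} of a triangulated category $\cd$ is a presentation of $\cd$ as a recollement. The essential images of its three embeddings $j_!,i_*,j_*$ form a triangulated TTF triple, and two d\'ecollements are \emph{equivalent} if they give the same triple. Every triple $(\cx,\cy,\cz)$ arises in this way, from $\cy\ra\cd\ra\cd/\cy$. These facts are formal \cite[1.4.4]{BBD}, \cite[section 9.2]{Neeman}. Two homological epimorphisms with source $\ca$ are \emph{equivalent} if their restriction functors have the same essential image.

\begin{theorem}\label{parametrization}
Let $\cd$ be a triangulated category which is triangle equivalent to $\cd\ca$, with $\ca$ $k$-flat. The following are in one-to-one correspondence:
\begin{enumerate}[1)]
\item The smashing subcategories of $\cd$.
\item The triangulated TTF triples on $\cd$.
\item The d\'ecollements of $\cd$, up to equivalence.
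\item The homological epimorphisms with source $\ca$, up to equivalence.
\end{enumerate}
Each class in 4) has a member which is the identity on objects. Moreover, $P\mapsto{}^\bot(P^\bot)$ maps the class of objects $P$ for which $P^\bot$ is closed under small coproducts onto the collection in 1).
\end{theorem}
\begin{proof}
We may take $\cd=\cd\ca$. The correspondence between 2) and 3) was just recalled. An item of 1), 2) or 4) is determined by a subcategory $\cy$, namely $\cx^\bot$, the middle class, or the essential image of $F^*$. We check that the same subcategories occur in the three cases.

Those from 2) occur in 1), since the first class of a TTF triple is smashing. Those from 1) occur in 4) by Theorem \ref{main}, with $F$ the identity on objects. If $\cy$ comes from 4), its inclusion has both adjoints because $F^*$ does. The cones of the corresponding unit and counit lie in $^\bot\cy$ and $\cy^\bot$, respectively. So $({}^\bot\cy,\cy,\cy^\bot)$ is a triangulated TTF triple.

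The map in the last assertion is well defined by Lemma \ref{soa}. Given a smashing subcategory $\cx$, put $\cy=\cx^\bot$, take $L$ as in Proposition \ref{L} and put $P=\bigoplus_a(L/\ca)_a$. Then $P\in\cx$, so $\cy\subseteq P^\bot$. Conversely, let $N\in P^\bot$ be semi-free. The last term of \eqref{ses} is filtered by sums of shifts of the modules $(L/\ca)_a$, so it is in $^\bot(P^\bot)$. It is also in $P^\bot$, as the other two terms are. Hence it vanishes in $\cd\ca$, and $N\cong N\otimes_\ca L\in\cy$. Thus $P^\bot=\cy$.
\end{proof}

These collections are in fact sets. As in \cite{Nicolas}, this is a separate result of H.~Krause \cite[Corollary 12.5]{Krause}, and it plays no part in the proof.

\section{An example}\label{example}

For a dg algebra which is not flat, S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek \cite[section 2]{BS} deduce from the flat case that every smashing subcategory comes from a zigzag of morphisms. In general, a single dg functor does not suffice.

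\begin{example}
Let $k=\Z$ and let $p$ be a prime. Let $\ca$ be concentrated in degree $0$, with objects $a,b,c$ and non-zero groups of morphisms
\[
\ca(b,b)=\Z,\qquad\ca(a,a)=\ca(c,c)=\Fp,\qquad\ca(a,b)=\Fp f,\qquad\ca(c,b)=\Fp s.
\]
A module is a diagram of complexes of abelian groups
\[
M(c)\xleftarrow{M(s)}M(b)\arr{M(f)}M(a)
\]
whose outer terms are killed by $p$. The modules for which $M(s)$ is a quasi-isomorphism form the class $\cy=\cone(c^\wedge\ra b^\wedge)^\bot$, which is closed under small coproducts. By Lemma \ref{soa}, $^\bot\cy$ is smashing. Hence $\cy$ is the middle class of a triangulated TTF triple \cite[section 4.4]{Nicolas}. We claim that $\cy$ is not the essential image of $F^*$ for any dg functor $F:\ca\ra\cb$.

For $M\in\cy$, consider the morphism $\theta_M=M(f)M(s)^{-1}$ of $\cd\Z$. Up to isomorphism, it depends only on the isomorphism class of $M$ in $\cd\ca$. Suppose that $F^*$ takes values in $\cy$. Applying this to representable modules, we see that $F(s)$ is invertible in $H^0\cb$. Let $t$ be a cycle representing its inverse. For every $\cb$-module $N$, the morphism $\theta_{F^*N}$ is represented by $N(Ff)N(t)$, which is a chain map between complexes of $\Fp$-vector spaces. Consequently $\theta_{F^*N}$ is zero as soon as it is zero in cohomology.

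Now let $M(b)$ be the complex $\Z\arr{p}\Z$ in degrees $-1$ and $0$. Put $M(c)=\Fp$ and $M(a)=\Fp[1]$, and let both maps be reduction modulo $p$. Then $M\in\cy$, and $\theta_M$ is a non-zero element of $\operatorname{Ext}^1_\Z(\Fp,\Fp)$. It is zero in cohomology, so $M$ is not in the essential image of $F^*$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AL} R.~Anno and T.~Logvinenko, \emph{Bar category of modules and homotopy adjunction for tensor functors}, arXiv:1612.09530.

\bibitem{BP} S.~Bazzoni and A.~Pavarin, \emph{Recollements from partial tilting complexes}, arXiv:1206.5650.

\bibitem{BS} S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Smashing localizations of rings of weak global dimension at most one}, arXiv:1402.7294.

\bibitem{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Bousfield} A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979).

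\bibitem{BCL} C.~Braun, J.~Chuang and A.~Lazarev, \emph{Derived localisation of algebras and modules}, Adv. Math. \textbf{328} (2018).

\bibitem{BH} K.~Br\"uning and B.~Huber, \emph{Realising smashing localisations as morphisms of DG algebras}, Appl. Categ. Structures \textbf{16} (2008).

\bibitem{Drinfeld} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004).

\bibitem{Dwyer} W.~G.~Dwyer, \emph{Noncommutative localization in homotopy theory}, in: Non-commutative localization in algebra and topology, London Math. Soc. Lecture Note Ser. \textbf{330}, 2006.

\bibitem{EKMM} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. \textbf{47}, 1997.

\bibitem{Hogancamp} M.~Hogancamp, \emph{Constructing categorical idempotents}, arXiv:2002.08905.

\bibitem{James} I.~M.~James, \emph{Reduced product spaces}, Ann. of Math. \textbf{62} (1955).

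\bibitem{Jans} J.~P.~Jans, \emph{Some aspects of torsion}, Pacific J. Math. \textbf{15} (1965).

\bibitem{Keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem{Krause} H.~Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. \textbf{127} (2005).

\bibitem{Lurie} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Neeman} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, 2001.

\bibitem{Nicolas} P.~Nicol\'as, \emph{On torsion torsionfree triples}, Ph.D. thesis, Universidad de Murcia, 2007, arXiv:0801.0507.

\bibitem{NS} P.~Nicol\'as and M.~Saor\'{\i}n, \emph{Parametrizing recollement data for triangulated categories}, J. Algebra \textbf{322} (2009), arXiv:0801.0500.

\end{thebibliography}

\end{document}
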